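\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Dynamical Zeta Functions by Random Stopping]{Dynamical Zeta Functions by Random Stopping and Fourier Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

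\begin{document}

\begin{abstract}
We give a short self-contained proof that the Ruelle zeta function of a smooth Axiom A flow is meromorphic in the plane, with no orientability hypothesis. Closed orbits are counted exactly by stopping the flow at random on a cross section. The resulting determinants are shown to be entire using Fourier series and Hadamard's inequality.
\end{abstract}

\maketitle

\section{Background}

This note gives an elementary proof of the theorem of Borns-Weil and Shen \cite{bws} on the \emph{Ruelle zeta function} of an Axiom A flow,
$$\zeta_R(\lambda)=\prod_{\gamma}\left(1-e^{i\lambda T_\gamma}\right),\qquad \im\lambda\gg1 .$$
Here $\gamma$ runs over the primitive closed orbits, fixed points excluded, and $T_\gamma$ is the period of $\gamma$. Smale \cite{smale} asked whether such functions continue meromorphically. Ruelle \cite{ruelle}, Rugh \cite{rugh} and Fried \cite{fried} treated analytic flows. For smooth Anosov flows, proofs were given by Giulietti, Liverani and Pollicott \cite{glp} and by Dyatlov and Zworski \cite{dz}. Dyatlov and Guillarmou \cite{dglong,dgshort} covered Axiom A flows with orientable stable and unstable bundles. The general case was obtained in \cite{bws} by running their argument with coefficients in an orientation line bundle; see also \cite[Appendix B]{glp}.

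\begin{thm}\label{main}
For every $C^\infty$ Axiom A flow on a closed manifold, $\zeta_R$ has a meromorphic continuation to $\C$.
\end{thm}

The proof in \cite{bws} rests on the microlocal construction of the resolvent in \cite{dglong}, the Guillemin trace formula, convex isolating blocks and the spectral decomposition. We use none of these, nor any Markov partition or space of distributions, and the proof quotes no theorem from dynamics. (We do not discuss the other results of \cite{bws}, on the order of vanishing at zero.) There are two steps.

The first step replaces the flow by finitely many maps between transverse discs. This idea goes back to \cite{ruelle,rugh,fried}. The closest earlier work is its smooth version, due to J\'ez\'equel and Zung \cite{jz} and J\'ez\'equel \cite{jezequel}. These papers take the maps from a Markov partition, and must then correct a miscount of closed orbits, in general by the method of Manning and Bowen \cite{manning,bowen}. We instead stop the flow at each crossing of a section with a probability given by a smooth cutoff. The weights are then smooth and the count is exact (Lemma \ref{count}). We have not found this device in the literature.

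The second step shows that the dynamical determinants of such maps are entire (Proposition \ref{entire}). Results of this kind are due to Kitaev \cite{kitaev}, Liverani \cite{liverani}, and Baladi and Tsujii \cite{bt}. From \cite{bt} we take the idea of splitting the transfer operator into a triangular part and a smoothing part, and from \cite{fr,frs} the use of Fourier matrices and escape functions. We order the Fourier modes by a quadratic form, which reduces the analysis to one inequality for finite matrices.

\subsection{Axiom A Flows}

Throughout, $M$ is a closed manifold of dimension $d+1$, and $(\phi_t)_{t\in\R}$ is the flow of a $C^\infty$ vector field $V$. We fix a Riemannian metric on $M$.

\begin{defn}
A compact invariant set $K$ on which $V\ne0$ is \emph{hyperbolic} if there are a continuous invariant splitting $TM|_K=\R V\oplus E_s\oplus E_u$ and constants $C,\theta>0$ with
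\begin{equation}\label{hyp}
\|d\phi_t|_{E_s}\|\le Ce^{-\theta t},\qquad \|d\phi_{-t}|_{E_u}\|\le Ce^{-\theta t}\qquad (t\ge0).
\end{equation}
\end{defn}

\begin{defn}
Let $\mathcal K$ be the closure of the union of the closed orbits. The flow is \emph{Axiom A} if $\mathcal K$ is hyperbolic, the fixed points are hyperbolic, and the nonwandering set is the disjoint union of $\mathcal K$ and the set of fixed points.
\end{defn}

Only the first of these three conditions will be used. Write $\zeta_K$ for the product defining $\zeta_R$, restricted to the orbits $\gamma\subset K$.

\begin{prop}\label{key}
Let $K$ be a hyperbolic set with an open neighborhood $U$ such that every closed orbit contained in $U$ lies in $K$. Then $\zeta_K$ converges absolutely for $\im\lambda\gg1$, and is there a quotient of two entire functions.
\end{prop}

Theorem \ref{main} is the case $K=\mathcal K$, $U=M$. The proposition also covers all locally maximal hyperbolic sets. It is proved in Section \ref{Sproof}.

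We may assume $d\geq1$, since otherwise there are only finitely many closed orbits. The level sets of $\dim E_u$ split $K$ into finitely many disjoint compact invariant sets, each satisfying the hypothesis. So we also assume that $d_u=\dim E_u$ is constant. We are free to shrink $U$.

\subsection{Quadratic Forms and Cross Sections}

We need two standard constructions, which go back to Lewowicz \cite{lewowicz} and to Bowen and Walters \cite{bw} respectively. For $\xi\in T_y^*M$ put $\xi_t=\xi\circ d\phi_t\in T^*_{\phi_{-t}(y)}M$. This defines a flow on $T^*M$ which preserves the condition $\xi(V)=0$.

\begin{lem}\label{form}
After shrinking $U$, there is a smooth function $q$ on $T^*M$, quadratic on each fiber, such that $q(\xi_t)>q(\xi)$ whenever $t>0$, $\xi\in T^*_yM\setminus\{0\}$, $\xi(V)=0$, and $\phi_{-s}(y)\in U$ for $0\le s\le t$.
\end{lem}

\begin{proof}
Over $K$, \eqref{hyp} gives $\|\xi|_{E_u}\|\le Ce^{-\theta t}|\xi_t|$ and $\|\xi|_{E_s}\|\le Ce^{-\theta t}|\xi_{-t}|$. If $\xi(V)=0$, the sum of the two left sides is at least a fixed positive multiple of $|\xi|$. Hence, for $T_0$ large,
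\begin{equation}\label{convex}
|\xi_{T_0}|^2+|\xi_{-T_0}|^2-2|\xi|^2>0\qquad\text{if }\xi\neq0,\ \xi(V)=0 .
\end{equation}
By compactness this persists over a neighborhood of $K$, and we shrink $U$ to lie in it. Set $q(\xi)=\int_0^{T_0}(|\xi_s|^2-|\xi_{-s}|^2)\,ds$. The derivative of $q$ along the flow is the left side of \eqref{convex}.
\end{proof}

\begin{lem}\label{section}
There are finitely many disjoint embedded closed $d$-discs transverse to $V$, the union $\Sigma$ of whose interiors has the following properties.
\begin{enumerate}
\item The bundle $E_u$ is orientable over $K\cap\Sigma$.
\item There are $\chi\in C_c^\infty(\Sigma;[0,1])$ and $T_1>0$ such that every $x\in K$ has $\phi_s(x)\in\chi^{-1}(1)$ for some $s\in(0,T_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Each point of $K$ is interior to a transverse closed disc $D$ such that, for some $\delta>0$, the flow embeds $[-\delta,\delta]\times D$ in $M$ and $E_u$ is orientable over the part of $K$ in the image. By compactness there are finitely many such discs $D_i$, and compact sets $D_i'$ in their interiors, such that each orbit in $K$ meets some $D'_i$.

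We replace the $D_i$ in turn by disjoint discs. Let $X$ be the union of the new discs already made. A bounded orbit segment meets $X$ finitely often. So each $x\in D_i'$ has a closed disc neighborhood $B_x\subset D_i$ with $\phi_s(B_x)\cap X=\emptyset$ for all $s$ in some open subinterval of $(-\delta,\delta)$. Cover $D_i'$ by the interiors of finitely many $B_x$, and move these discs by distinct such times $s$. The moved discs are disjoint from each other and from $X$.

At the end, (1) holds and every orbit in $K$ meets $\Sigma$. Exhaust $\Sigma$ by increasing open sets $\Sigma_j\Subset\Sigma$. The open sets $\bigcup_{|s|<j}\phi_s(\Sigma_j)$ increase and cover $K$, so one of them contains $K$. For that $j$, take $\chi=1$ on $\Sigma_j$ and $T_1=2j$.
\end{proof}

Since the discs are compact, disjoint and transverse, any two visits of an orbit to them are separated by at least a fixed time $\tau_0>0$.

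\section{Determinants of Hyperbolic Maps}

\subsection{Almost Triangular Matrices}

\begin{lem}\label{matrix}
Let $\cI$ be a countable set, $h:\cI\to\Z$ a function, and $L$ a bounded operator on $\ell^2(\cI)$. Suppose that for every $A\ge1$,
$$S(A):=\sum_{h(\alpha)\le h(\beta)}A^{h(\beta)-h(\alpha)}|L_{\alpha\beta}|<\infty .$$
Then the sums $\cT_n=\sum_\alpha (L^n)_{\alpha\alpha}$, $n\geq1$, converge absolutely. The formal power series $D(z)=\exp\left(-\sum_{n\ge1}\cT_nz^n/n\right)$ defines an entire function, and
\begin{equation}\label{bound}
|D(z)|\le e^{2|z|S(A)}\qquad\text{whenever } A>1+2|z|\,\|L\| .
\end{equation}
\end{lem}

\begin{proof}
First let $\cI$ be finite, so that $D(z)=\det(I-zL)$. Conjugation by the diagonal matrix $A^{-h}$ multiplies $L_{\alpha\beta}$ by $A^{h(\beta)-h(\alpha)}$. Write the conjugated matrix as $B+R$, where $B$ consists of the entries with $h(\alpha)>h(\beta)$. Then $B$ is nilpotent and $\sum|R_{\alpha\beta}|=S(A)$. If $\Pi_j$ is the projection onto the coordinates where $h=j$, then
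$$B=\sum_{m\ge1}A^{-m}\sum_j\Pi_{j+m}L\Pi_j .$$
By orthogonality each inner sum has norm at most $\|L\|$, so $\|zB\|\le|z|\|L\|/(A-1)\le1/2$. Since $\det(I-zB)=1$, Hadamard's inequality applied to the columns gives
$$|D(z)|=\left|\det\left(I-z(I-zB)^{-1}R\right)\right|\le\prod_\beta\Big(1+2|z|\sum_\alpha|R_{\alpha\beta}|\Big)\le e^{2|z|S(A)} .$$

In general, let $L_N$ be the truncations of $L$ to finite sets increasing to $\cI$. The polynomials $\det(I-zL_N)$ all satisfy \eqref{bound}. It suffices to show that $\tr L_N^n\to\cT_n$ for each $n$: their coefficients then converge to those of $D$, and Montel's theorem applies.

Split $L=B+R$ as before, but with $A=1$. The entries of $R$ are absolutely summable, so $R$ and $B$ are bounded. The diagonal of $B^n$ vanishes, and $L^n-B^n=\sum_{j=0}^{n-1}L^jRB^{n-1-j}$. Therefore
$$\cT_n=\sum_{j=0}^{n-1}\sum_{\alpha,\beta}R_{\alpha\beta}\,(B^{n-1-j}L^j)_{\beta\alpha}.$$
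Absolute convergence and the rearrangement follow from the bound $\sum_\nu|X_{\nu\alpha}Y_{\beta\nu}|\le\|X\|\|Y\|$. The same formula holds for the truncations. As $L_N$ and $B_N$ are uniformly bounded and converge strongly, dominated convergence gives $\tr L_N^n\to\cT_n$.
\end{proof}

\subsection{Transfer Operators on the Torus}\label{Storus}

Let $\T^d=\R^d/\Z^d$, and let $(q_x)_{x\in\T^d}$ be a continuous family of quadratic forms on $\R^d$. For $e$ in a finite set, suppose we are given an open set $U_e\subset\T^d$, a smooth diffeomorphism $F_e$ from $U_e$ onto an open subset of $\T^d$, a function $\tau_e\in C^\infty(U_e;\R)$ and a matrix weight $G_e\in C_c^\infty(U_e;\C^{r\times r})$. Assume that
\begin{equation}\label{cone}
q_x\left(dF_e(x)^T\xi\right)>q_{F_e(x)}(\xi)\qquad(x\in U_e,\ \xi\ne0).
\end{equation}
The operator $\cL_\lambda u=\sum_e e^{i\lambda\tau_e}G_e\,(u\circ F_e)$ is bounded on $L^2(\T^d;\C^r)$, locally uniformly in $\lambda\in\C$. Its powers are sums over words $w=(e_1,\dots,e_n)$:
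$$\cL_\lambda^nu=\sum_{|w|=n}e^{i\lambda\tau_w}G_w\,(u\circ F_w).$$
Here, with $x_1=x$ and $x_{j+1}=F_{e_j}(x_j)$, we have put $F_w(x)=x_{n+1}$, $\tau_w(x)=\sum_j\tau_{e_j}(x_j)$ and $G_w(x)=G_{e_1}(x_1)\cdots G_{e_n}(x_n)$. By \eqref{cone}, $1$ is not an eigenvalue of $dF_w$ at a fixed point. Since $G_w$ has compact support in the domain of $F_w$, only finitely many terms are nonzero in
\begin{equation}\label{flat}
\cT_n(\lambda)=\sum_{|w|=n}\ \sum_{F_w(x)=x}\frac{e^{i\lambda\tau_w(x)}\tr G_w(x)}{|\det(I-dF_w(x))|}.
\end{equation}
This is the flat trace of $\cL_\lambda^n$ in the sense of Atiyah and Bott \cite{ab}.

\begin{prop}\label{entire}
The formal power series
$$D(z,\lambda)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\cT_n(\lambda)\Big)$$
in $z$ converges to an entire function on $\C^2$.
\end{prop}

\begin{proof}
We apply Lemma \ref{matrix} to a Fourier matrix of $\cL_\lambda$. Scale $q$ so that $|q_x(\xi)|\le|\xi|^2$.

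\smallskip\noindent\textbf{The matrix}:
Take finitely many real $\rho_a\in C^\infty(\T^d)$ with $\sum_a\rho_a^2=1$, and let $Q_a$ be the value of $q$ at some point of $\supp\rho_a$. If the supports are small enough, then \eqref{cone} and compactness give
\begin{equation}\label{frozen}
Q_a\left(dF_e(x)^T\xi\right)>Q_b(\xi)\qquad(x\in X_{eab},\ \xi\ne0),
\end{equation}
where $X_{eab}$ is the compact set of $x\in\supp G_e\cap\supp\rho_a$ with $F_e(x)\in\supp\rho_b$.

The map $Ju=(\widehat{\rho_au}(k))_{a,k}$, $k\in\Z^d$, is an isometry from $L^2$ into $\ell^2$. Put $L=J\cL_\lambda J^*$. Then $L^n=J\cL_\lambda^nJ^*$ has the $r\times r$ blocks
\begin{equation}\label{entries}
(L^n)_{(a,k),(b,l)}=\sum_{|w|=n}\int e^{2\pi i(l\cdot F_w(x)-k\cdot x)}\rho_a(x)\rho_b(F_w(x))\,e^{i\lambda\tau_w(x)}G_w(x)\,dx .
\end{equation}

\smallskip\noindent\textbf{The ordering}:
There is $\varepsilon>0$ such that for all $e,a,b$, all $x\in X_{eab}$ and all $k,l\in\R^d$, writing $\kappa=|k|+|l|$,
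\begin{equation}\label{either}
|k-dF_e(x)^Tl|\ge\varepsilon\kappa\qquad\text{or}\qquad Q_a(k)-Q_b(l)\ge\varepsilon\kappa^2 .
\end{equation}
Indeed, by homogeneity we may take $\kappa=1$. The larger of the two left sides is then a continuous function on a compact set, and it is positive by \eqref{frozen}. Define
$$h(a,k)=\left\lfloor 2\varepsilon^{-1}\arsinh Q_a(k)\right\rfloor=O\big(\log(2+|k|)\big),$$
with the same value on all $r$ coordinates of the block $(a,k)$.

Let $k,l\in\Z^d$ be not both zero, so that $\kappa\ge1$. On $[-\kappa^2,\kappa^2]$ the derivative of $\arsinh$ is at least $1/(2\kappa^2)$. The second alternative in \eqref{either} therefore implies $h(a,k)\ge h(b,l)+1$. So if $h(a,k)\le h(b,l)$, the first alternative holds for every $e$ and every $x\in X_{eab}$. In that case the phases in \eqref{entries} for $n=1$ have gradient of size at least $\varepsilon\kappa$, and their derivatives of each order are $O(\kappa)$. Repeated integration by parts gives
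$$L_{(a,k),(b,l)}=O(\kappa^{-N})\qquad\text{for every }N .$$
For fixed $A$, the factor $A^{h(b,l)-h(a,k)}$ grows at most polynomially in $\kappa$. Hence $S(A)$ is finite, and is bounded locally uniformly in $\lambda$.

\smallskip\noindent\textbf{The traces}:
Fix $a$ and $w$, and let $f(x)=\rho_a(x)\rho_a(F_w(x))e^{i\lambda\tau_w(x)}\tr G_w(x)$. For $x\in\supp f$, applying \eqref{frozen} $n$ times gives $Q_a(dF_w(x)^T\xi)>Q_a(\xi)$ for $\xi\ne0$. Thus $I-dF_w(x)$ is invertible, and $x\mapsto F_w(x)-x\in\T^d$ is a local diffeomorphism near $\supp f$. It pushes $f\,dx$ forward to the smooth density
$$\tilde f(y)=\sum_{F_w(x)-x=y}\frac{f(x)}{|\det(I-dF_w(x))|} .$$
By Fourier inversion,
$$\sum_k\int e^{2\pi ik\cdot(F_w(x)-x)}f(x)\,dx=\sum_k\int e^{2\pi ik\cdot y}\tilde f(y)\,dy=\tilde f(0).$$
Summing over $a$ and $w$, we see that the diagonal sum of $L^n$ is \eqref{flat}.

\smallskip
By Lemma \ref{matrix}, $D(z,\lambda)$ is entire in $z$ and locally bounded on $\C^2$. Its Taylor coefficients in $z$ are polynomials in the $\cT_n(\lambda)$, so they are entire in $\lambda$. By Cauchy's estimates the Taylor series converges locally uniformly on $\C^2$.
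\end{proof}

\section{Proof of Proposition \ref{key}}\label{Sproof}

\subsection{Random Stopping}

Take $q$, $U$, $\Sigma$ and $\chi$ from Lemmas \ref{form} and \ref{section}, and extend $\chi$ by zero off $\Sigma$. A \emph{step} is a pair $(x,t)\in\Sigma\times(0,\infty)$ such that $\phi_t(x)\in\Sigma$ and $\phi_s(x)\in U$ for $0\le s\le t$. By transversality, the set of steps is locally the graph of a smooth function $\tau$ on an open subset of $\Sigma$, on which $F(x)=\phi_{\tau(x)}(x)$ is a diffeomorphism onto an open subset of $\Sigma$. We call such a graph a \emph{branch}.

Suppose that an orbit stops at each crossing $y$ of $\Sigma$ independently with probability $\chi(y)$. The probability that the next stop after $x$ occurs at time $t$ is the finite product
$$p(x,t)=\chi(\phi_t(x))\prod_{0<s<t}\big(1-\chi(\phi_s(x))\big).$$
This function is smooth on every branch. Indeed, the segment of a given step $(x_0,t_0)$ meets the compact set $\supp\chi$ at finitely many times. Each of them continues to a smooth crossing time of $\Sigma$ for $x$ near $x_0$, and the nearby segments meet $\supp\chi$ at no other times. The crossings at $0$ and $t_0$ continue to those at $0$ and $\tau(x)$. So $p$ is locally a fixed finite product of smooth functions.

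A \emph{loop} of length $|\omega|=n$ is a sequence of steps $\omega=((x_1,t_1),\dots,(x_n,t_n))$ with $\phi_{t_j}(x_j)=x_{j+1}$, where $x_{n+1}=x_1$. We do not identify cyclic shifts. Put $T_\omega=\sum_jt_j$ and $p(\omega)=\prod_jp(x_j,t_j)$. Every loop lies on a closed orbit contained in $U$, and hence in $K$.

\begin{lem}\label{count}
Let $\gamma\subset K$ be a primitive closed orbit and let $m\ge1$. Summing over the loops on $\gamma$ with $T_\omega=mT_\gamma$, we have
$$\sum_\omega\frac{p(\omega)}{|\omega|}=\frac1m .$$
\end{lem}

\begin{proof}
Parametrize $\gamma$ by $s\in\R/mT_\gamma\Z$, and select each of the finitely many times $s$ with $\gamma(s)\in\Sigma$ independently with probability $\chi(\gamma(s))$. Let $\mathbb P(Y)$ be the probability that the selected set is $Y$. By Lemma \ref{section}(2), $\mathbb P(\emptyset)=0$.

A set $Y$ with a marked element defines a loop $\omega$: visit the elements of $Y$ in cyclic order, starting from the marked one. This loop has $|\omega|=|Y|$ and $p(\omega)=\mathbb P(Y)$. Each loop in the sum arises from exactly $m$ marked sets, one for each of the $m$ times at which $\gamma$ passes through $x_1$. The sum is therefore
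$$\frac1m\sum_{Y\ne\emptyset}\ \sum_{s\in Y}\frac{\mathbb P(Y)}{|Y|}=\frac1m .\qedhere$$
\end{proof}

\subsection{Branches and Signs}

Identify the discs of Lemma \ref{section} with disjoint closed balls in $\T^d$. On a disc, restriction identifies the covectors annihilating $V$ with the cotangent space of the disc. So $q$ gives a continuous family of quadratic forms on the balls, which we extend continuously to $\T^d$. On a branch we have $dF=d\phi_\tau+V\otimes d\tau$. By Lemma \ref{form}, every branch therefore satisfies \eqref{cone}.

By Lemma \ref{section}(2), all steps of a loop with $p(\omega)\ne0$ belong to the compact set of steps
$$\cC=\{(x,t):\ x\in K\cap\supp\chi,\ \ \phi_t(x)\in\supp\chi,\ \ \tau_0\le t\le T_1\}.$$
Orient $E_u$ over $K\cap\Sigma$. Give $(x,t)\in\cC$ the sign $+1$ or $-1$ according as $d\phi_t:E_u(x)\to E_u(\phi_t(x))$ preserves or reverses orientation. This sign is locally constant on $\cC$. Cover $\cC$ by finitely many branches $(U_e,\tau_e,F_e)$ such that the sign is a constant $\sigma_e$ on the part of $\cC$ in branch $e$. Choose smooth functions $\psi_e\geq0$, compactly supported in these branches, with $\sum_e\psi_e=1$ on $\cC$. For $0\le j\le d$, apply Section \ref{Storus} with the weights
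$$G_e(x)=\sigma_e\,(\psi_ep)(x,\tau_e(x))\ \Lambda^j\big(dF_e(x)^T\big).$$
Call the resulting traces $\cT_{n,j}(\lambda)$ and the resulting entire functions $D_j(z,\lambda)$. The use of exterior powers is due to Ruelle \cite{ruelle}.

A word $w$ together with a fixed point of $F_w$ is the same thing as a loop $\omega$ together with a choice of branch containing each of its steps. The differential $dF_w$ at the fixed point is conjugate to $P_\omega=d\phi_{T_\omega}(x_1)|_{E_s\oplus E_u}$. If $p(\omega)\ne0$, the product of the signs $\sigma_e$ is $\sgn\det(P_\omega|_{E_u})$. Summing over the choices of branches removes the $\psi_e$, and \eqref{flat} becomes
\begin{equation}\label{traces}
\cT_{n,j}(\lambda)=\sum_{|\omega|=n}p(\omega)\,e^{i\lambda T_\omega}\,\frac{\sgn\det(P_\omega|_{E_u})\ \tr\Lambda^jP_\omega}{|\det(I-P_\omega)|},
\end{equation}
with finitely many nonzero terms.

We next compute the sign of $\det(I-P_\omega)$, as in \cite{bt,bws}. A real matrix $B$ of spectral radius less than one has $\det(I-B)>0$, because $\det(I-sB)\neq0$ for $0\le s\le1$. Hence the factorization
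$$\det(I-P_\omega)=\det(I-P_\omega|_{E_s})\,\det(I-P_\omega^{-1}|_{E_u})\,\det(-P_\omega|_{E_u})$$
shows that this sign is $(-1)^{d_u}\sgn\det(P_\omega|_{E_u})$. Since $\sum_j(-1)^j\tr\Lambda^jP_\omega=\det(I-P_\omega)$, we obtain
\begin{equation}\label{alt}
Z_n(\lambda):=\sum_{|\omega|=n}p(\omega)\,e^{i\lambda T_\omega}=\sum_{j=0}^d(-1)^{j+d_u}\,\cT_{n,j}(\lambda).
\end{equation}

\subsection{The Product Formula}

It remains to check convergence. Each $D_j(\cdot,0)$ has a holomorphic logarithm near $z=0$, so $\cT_{n,j}(0)$ grows at most exponentially in $n$. By \eqref{alt}, $Z_n(0)\le C_1^n$ for some $C_1$. As $p\ge0$ and $T_\omega\ge n\tau_0$, this gives
\begin{equation}\label{conv}
\sum_{|\omega|=n}p(\omega)\,|e^{i\lambda T_\omega}|\le\left(C_1e^{-\tau_0\im\lambda}\right)^n\qquad(\im\lambda\ge0).
\end{equation}
By \eqref{hyp}, the eigenvalues $\mu$ of $P_\omega$ satisfy $\big|\log|\mu|\big|\ge\theta\tau_0$. The fraction in \eqref{traces} has modulus at most $\prod_\mu(1+|\mu|)/|1-\mu|$, and so is bounded independently of $\omega$. Thus $|\cT_{n,j}(\lambda)|$ also satisfies the bound \eqref{conv}, up to a constant factor.

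For $\im\lambda\gg1$ it follows that $D_j(1,\lambda)=\exp\left(-\sum_n\cT_{n,j}(\lambda)/n\right)\ne0$. It also follows that $\sum_nZ_n(\lambda)/n$ converges absolutely as a sum over loops. Grouping the loops by Lemma \ref{count}, we get the absolutely convergent series
$$\sum_{n\ge1}\frac{Z_n(\lambda)}n=\sum_{\gamma\subset K}\sum_{m\ge1}\frac{e^{i\lambda mT_\gamma}}m=-\sum_{\gamma\subset K}\log\left(1-e^{i\lambda T_\gamma}\right).$$
So the product $\zeta_K$ converges absolutely, and by \eqref{alt},
$$\zeta_K(\lambda)=\prod_{j=0}^dD_j(1,\lambda)^{(-1)^{j+d_u}}\qquad(\im\lambda\gg1).$$
Each $D_j(1,\cdot)$ is entire by Proposition \ref{entire}, and none vanishes identically. This proves Proposition \ref{key}, and with it Theorem \ref{main}.\qed

\begin{rem}
Orientations enter the proof only through the constants $\sigma_e=\pm1$, so the nonorientable case needs no extra analysis. This can also be seen directly, by an argument not used above. Let $K$ be a locally maximal hyperbolic set. Extend $E_s,E_u$ to continuous bundles near $K$, with flat orientation line bundles $O_s,O_u$. On the total space of $O_s\oplus O_u$, add $-y_s\partial_{y_s}+y_u\partial_{y_u}$ to the horizontal lift of $V$, where $y_s,y_u$ are the fiber coordinates. The copy of $K$ in the zero section is locally maximal and hyperbolic, with the same closed orbits and periods. Its stable and unstable bundles $E_s\oplus O_s$ and $E_u\oplus O_u$ are orientable. Doubling a compact neighborhood with smooth boundary, and extending the vector field, places it in a closed manifold. Hence the meromorphy of $\zeta_K$ in the orientable case \cite[Proposition 3.1]{dgshort} already implies it for every locally maximal hyperbolic set. That route, unlike the proof above, still depends on the analysis in \cite{dglong}.
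\end{rem}

\end{document}
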